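\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Wo}{\mathring W_2^1}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\allowdisplaybreaks
\title{\textbf{Sturm--Liouville theory for window-coupled\\ and other quantum waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We show that below an explicit energy a waveguide whose cross-sections satisfy a one-sided gap condition is described exactly by a scalar Sturm--Liouville equation. No limit is taken, and the boundary may be arbitrarily rough. The result applies to two strips of equal width coupled through any set of windows, and to every planar domain enclosed between two strips with width ratio less than $\sqrt2$. All bound states of such systems are simple. For finitely many windows or protrusions we prove an oscillation theorem and a lower bound on every tunnelling splitting, valid at all distances and with the sharp exponent. Subordinacy theory and the Hill discriminant carry over as well. In contrast, three windows between strips of slightly different widths can produce a degenerate eigenvalue.}
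\end{quote}

\section{Introduction}

A hard-wall tube binds a quantum particle when it is bent, widened, or opened into a neighbouring tube through a window \cite{DE,BGRS,ESTV}. Such bound states are usually pictured as one-dimensional: the particle occupies the lowest transverse mode, and the geometry acts on it as a potential. In \cite{ESTV} this picture serves to explain the regular spacing of the computed levels. Operators on a line, however, obey rules which partial differential operators are free to break. Their eigenvalues are simple, the $n$-th eigenfunction has $n-1$ zeros, tunnelling never switches off, and spectral bands do not overlap. One would like to know whether a waveguide of a fixed width obeys these rules.

The question is most acute for distant perturbations, whose eigenvalues can be exponentially close. Borisov and Exner \cite{BE1,BE2} found the eigenvalue asymptotics for two strips coupled by two receding windows; other perturbations were treated in \cite{B2}. The one-window eigenvalues are simple \cite{ESTV,B1}. For two windows the paper \cite{BE2} had to allow for a double eigenvalue, and it conjectured a non-vanishing property which would exclude this at large distances. Such expansions do not reach moderate distances or an unbounded number of windows. The effective one-dimensional operators known for thin tubes \cite{DE,FS} are asymptotic too. Universal lower bounds on all the splittings were found on the line by Kirsch and Simon \cite{KS1}. The multidimensional bounds known to us concern the lowest gap \cite{KS2,KV} or symmetric double wells \cite{FSW}.

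Our aim is to prove that for a large class of waveguides the one-dimensional picture is exact. Below an explicit energy, the solutions which do not grow too fast form a two-dimensional space, and their components along one transverse function are the solutions of a Sturm--Liouville equation. All the estimates are uniform with respect to the number, the size and the position of the perturbations.

The closest earlier method is the reduction of elliptic equations in a straight cylinder to ordinary differential equations, due to Kirchg\"assner \cite{Ki} and, in a global form, to Mielke \cite{Mi}. We also borrow the use of exponentially weighted $L_2$-estimates from the theory of inertial manifolds \cite{Mk,Z}. For difference operators, a two-dimensional centre space was used to prove simplicity of eigenvalues in \cite{GJY}, and centre spaces for small potentials were constructed in \cite{LWYZ}. The gap conditions in the reductions \cite{Mi,Mk} compare a spectral gap of a fixed operator with the norm of a perturbation. A window has no such norm, since it changes the form domain. We show that a lower bound on the transverse energy, together with an upper bound on a single function, is enough. The main step is the choice of a test function which makes a Cauchy problem for the amplitude coercive, in the spirit of the T-coercivity method \cite{BCZ}.

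We do not try to optimize the constants, but we show that some restriction on the geometry is necessary, even for windows. Section~2 contains the results. Section~3 solves the Cauchy problem, Section~4 derives the ordinary differential equation, and Section~5 draws the spectral conclusions.

\section{Statement of the problem and the results}

Points of $\R\times\R^m$ are written as $(x,y)$, and a prime means $\partial/\partial x$. Let $\omega\subset\R^m$ and $\Pi\subset\R\times\omega$ be open sets, and let $V\in L_\infty(\R\times\omega)$ be real. We study the operator $H=-\Delta+V$ in $L_2(\Pi)$ with the Dirichlet condition. Its form domain is $\Wo(\Pi)$, the closure of $C_0^\infty(\Pi)$ in $W_2^1(\Pi)$. Functions are extended by zero, and they are real unless stated otherwise. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\omega$ for the product and the norm in $L_2(\omega)$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those in $L_2(\Pi)$ or $L_2(\R)$. The transverse energy is the form
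\[
\fa_x[g]:=\int_\omega\big(|\nabla_yg|^2+V(x,y)g^2\big)\di y,\qquad g\in\Wo(\omega).
\]
Our gap condition is the following.

\medskip\noindent
\textbf{(A)} There are an open set $\omega_0$ with $\R\times\omega_0\subset\Pi$, a function $\chi\in\Wo(\omega_0)$ with $\|\chi\|_\omega=1$, and numbers $E\in\R$, $K>0$, $G>0$ such that for almost every $x$
\begin{equation}\label{A}
\fa_x[\chi]\leqslant E,\qquad
\fa_x[b\chi+g]\geqslant(E-K)b^2+(E+G)\|g\|_\omega^2
\end{equation}
for all $b\in\R$ and all $g\in\Wo(\omega)$ orthogonal to $\chi$.

\medskip
If all the data are invariant under $y\mapsto-y$, one may work with even functions throughout. Then (\ref{A}) is needed for even $g$ only, the statements refer to the even part of $H$, and the proofs are the same. We put
\begin{equation}\label{Lambda}
\Lambda:=E+G-\tfrac14\big(\sqrt{K+G}-\sqrt G\,\big)^2 .
\end{equation}
Note that $\Lambda>E$ if and only if $K<8G$.

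Our main example is the model of \cite{BE2} with arbitrary windows. Let $0<d\leqslant\pi$, let $\Pi^+:=\R\times(0,\pi)$ and $\Pi^-:=\R\times(-d,0)$, and let $\gamma$ be any relatively open subset of the line $y=0$. The \emph{window-coupled waveguide} is $\Pi:=\Pi^+\cup\Pi^-\cup\gamma$, with $\omega=(-d,\pi)$, $\omega_0=\omega\setminus\{0\}$ and $V=0$. For $d=\pi$ the odd part of $H$ is the Dirichlet Laplacian in a straight strip and has no eigenvalues. By $\mu_j(\cdot)$ we denote the Dirichlet eigenvalues of a bounded open set.

\begin{proposition}\label{ex}
Let $V=0$. In each of the following cases {\rm(A)} holds with $K<8G$, with $E=\mu_1(\omega_0)$, and with a corresponding eigenfunction $\chi\geqslant0$.

{\rm(a)} $\Pi$ is a window-coupled waveguide, and either $d\leqslant\sqrt3\pi/4$, or $d=\pi$ and we consider the even part. Here $E=1$, $G=1/3$, $K=7/3$.

{\rm(b)} $\omega$ is bounded, $\R\times\omega_0\subset\Pi\subset\R\times\omega$, and
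\[
3\mu_1(\omega_0)<2\mu_1(\omega)+\mu_2(\omega).
\]
For intervals this means $|\omega|<\sqrt2\,|\omega_0|$.
\end{proposition}

Condition (A) is also evident if $\Pi=\R\times\omega$ and $V_0(y)-K\leqslant V\leqslant V_0(y)$, where the spectrum of $-\Delta_y+V_0$ consists of a simple eigenvalue $E$ and a subset of $[E+K+G,\infty)$. The choice $\omega=\R^m$ is allowed here.

By a \emph{solution} of
\begin{equation}\label{eq}
(-\Delta+V-\la)u=F
\end{equation}
we mean a distributional solution in $\Pi$ such that $\eta(x)u\in\Wo(\Pi)$ for all $\eta\in C_0^\infty(\R)$. Its \emph{amplitude} and its \emph{Cauchy data} are
\[
b_u(x):=\langle u(x,\cdot),\chi\rangle,\qquad Z_u(x):=\big(b_u(x),b_u'(x)\big).
\]
For $\la<\Lambda$ let $\Sol_\la$ be the space of solutions with $F=0$ such that $\e^{-\nu|x|}u\in L_2(\Pi)$ for some $\nu<\sqrt{E+G-\la}$. It contains all the solutions of polynomial growth. We also introduce the Wronskian $[u,v]:=\langle u,v'\rangle-\langle u',v\rangle$ and the sets $\Pi_s:=\Pi\cap\{s<x<s+1\}$.

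The principal result of the paper is the following.

\begin{theorem}\label{main}
Assume {\rm(A)} and let $\la<\Lambda$. There are $C,c>0$, depending only on $\la$, $E$, $K$, $G$ and a bound for $|V|$, with the following properties.

{\rm(i)} For each $s\in\R$ the map $u\mapsto Z_u(s)$ is a bijection of $\Sol_\la$ onto $\R^2$, and
\begin{equation}\label{equiv}
c|Z_u(s)|\leqslant\|u\|_{L_2(\Pi_s)}\leqslant\|u\|_{W_2^1(\Pi_s)}\leqslant C|Z_u(s)|.
\end{equation}

{\rm(ii)} The amplitudes of the elements of $\Sol_\la$ are exactly the solutions of an equation
\begin{equation}\label{SL}
-\big(p(x,\la)b'\big)'+q(x,\la)b=0,
\end{equation}
where $c\leqslant p\leqslant C$ and $\|p'\|_{L_2(s,s+1)}+\|q\|_{L_2(s,s+1)}\leqslant C$ for all $s$. The Wronskian of $u,v\in\Sol_\la$ does not depend on $x$, and
\begin{equation}\label{Wr}
\big|[u,v]\big|=p\,|b_ub_v'-b_u'b_v|.
\end{equation}

{\rm(iii)} The transfer matrices defined by $Z_u(x)=T_\la(x,s)Z_u(s)$ are real analytic in $\la$. If two waveguides satisfy {\rm(A)} with the same $\omega,\omega_0,\chi,E,K,G$, and their domains and potentials coincide for $|x-s|<L$, then their matrices $T_\la(x,s)$, $|x-s|\leqslant1$, differ by at most $C\e^{-cL}$.

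{\rm(iv)} If $\la$ is an eigenvalue of $H$, it is simple.
\end{theorem}

Next we consider finitely many perturbations separated by straight pieces.

\medskip\noindent
\textbf{(B)} There are intervals $I_j=[s_j,t_j]$, $j=1,\dots,N$, with $l_j:=s_{j+1}-t_j\geqslant0$, such that for $x\notin I:=\bigcup_jI_j$ the cross-section of $\Pi$ is $\omega_0$ and $V=V_0(y)$. Moreover, $\chi\geqslant0$ and $(-\Delta_y+V_0)\chi=E\chi$ in $\omega_0$.

\begin{theorem}\label{finite}
Assume {\rm(A)}, {\rm(B)} and $K<8G$. The essential spectrum of $H$ is $[E,\infty)$, there are finitely many eigenvalues $\la_1<\la_2<\dots$ below $E$, all simple, and there are none in $[E,\Lambda)$. The amplitude of the $n$-th eigenfunction has exactly $n-1$ zeros, and they are simple. Any two consecutive eigenvalues below $E$ satisfy
\begin{equation}\label{gap}
\la_{n+1}-\la_n\geqslant(c\kappa)^{N+1}
\exp\Big(-\kappa\sum_{j=1}^{N-1}l_j-\sqrt{\kappa^2+G}\,\sum_{j=1}^N|I_j|\Big),
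\end{equation}
where $\kappa:=\sqrt{E-\la_n}$ and $c>0$ depends only on $E$, $K$, $G$ and a bound for $|V|$.
\end{theorem}

For infinitely many perturbations the space $\Sol_\la$ determines the spectral type, just as in the theorems of Gilbert and Pearson \cite{GP,Gi} and of Kac \cite{Ka}. Let $\|\cdot\|_L$ be the $L_2$-norm over $\Pi\cap\{0<x<L\}$. A non-zero $u\in\Sol_\la$ is \emph{subordinate} at $+\infty$ if $\|u\|_L/\|v\|_L\to0$ as $L\to\infty$ for every $v\in\Sol_\la$ independent of $u$. Subordinacy at $-\infty$ is defined in the same way.

\begin{theorem}\label{sub}
Assume {\rm(A)}. The part of $H$ in $(-\infty,\Lambda)$ has multiplicity at most two. Its singular part is simple and is concentrated on those $\la$ for which some element of $\Sol_\la$ is subordinate at both ends. The values of $\la$ for which at least one end has no subordinate solution form an essential support of its absolutely continuous part.
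\end{theorem}

\begin{theorem}\label{per}
Assume {\rm(A)}, let $\omega$ be bounded, and let $\Pi$ and $V$ be $L$-periodic in $x$. Denote by $\la_n(\theta)$, $\theta\in[0,\pi]$, the band functions corresponding to the Floquet multiplier $\e^{i\theta}$. A number $\la<\Lambda$ equals $\la_n(\theta)$ for some $n$ if and only if $\operatorname{tr}T_\la(L,0)=2\cos\theta$. Each band function with values below $\Lambda$ is strictly monotone, and two such bands can share only an endpoint.
\end{theorem}

Bends can be treated by a conformal change of variables.

\begin{theorem}\label{bend}
Let $\Gamma:\R\to\R^2$ be a unit speed $C^3$-curve with unit normal $\mathbf n$ and curvature $|k|\leqslant1/\pi$. Suppose that $(s,t)\mapsto\Gamma(s)+t\mathbf n(s)$ is injective for $|t|\leqslant\pi/2$, and let $\Sigma$ be the image of $\{|t|<\pi/2\}$. Then every eigenvalue $\la\leqslant1$ of the Dirichlet Laplacian in $\Sigma$ is simple.
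\end{theorem}

Our last result shows that the restriction on $d$ in Proposition~\ref{ex} cannot be dropped.

\begin{theorem}\label{three}
There is $d_0<\pi$ such that for every $d\in(d_0,\pi)$ some window-coupled waveguide with three bounded windows has a degenerate eigenvalue below the essential spectrum.
\end{theorem}

Let us compare these statements with \cite{BE2}, for the widths covered by Proposition~\ref{ex}. Two disjoint windows of half-lengths $a_\pm$ with centres at a distance $2l$ never produce a double eigenvalue below the threshold, and (\ref{gap}) gives
\[
\la_{n+1}-\la_n\geqslant c(a_+,a_-)\,\kappa^3\e^{-2\kappa l}
\]
for all $n$ and $l$. By \cite[Thm.~2.3]{BE2} this exponent is attained. Furthermore, for any bounded set of windows the coefficient of the leading exponential in either tail of a bound state is non-zero, since otherwise its Cauchy data would vanish there.

Simplicity for arbitrary windows thus holds for equal widths and for very different ones, while it fails for nearly equal ones. We do not decide the range $\sqrt3\pi/4<d\leqslant d_0$, and we do not know whether two windows can give a degenerate eigenvalue for some $d$. We also stress that Theorem~\ref{finite} counts zeros of the amplitude, not nodal domains.

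\section{Analysis of the Cauchy problem}

Until the proof of Proposition~\ref{ex} at the end of this section we assume (A) and $\la<\Lambda$. We call a number $\nu>0$ \emph{admissible} if there is $\delta>0$ such that
\begin{equation}\label{adm}
\nu^2-\delta^2=E-\la,\qquad\delta^2<G,\qquad4\nu(\nu+\delta)>K.
\end{equation}
For $\delta^2=G$ the last inequality becomes $\la<\Lambda$. Hence the admissible numbers form a non-empty open interval with the right endpoint $\sqrt{E+G-\la}$. Constants $C,c>0$ depend only on $E$, $K$, $G$, a bound for $|V|$, and on $(\la,\nu)$, locally uniformly. We begin with a one-dimensional inequality.

\begin{lemma}\label{freq}
Let $\nu,\delta>0$ be arbitrary and $r:=\e^{-\nu|x|}$. The map $b\mapsto\varphi:=-b''+(\nu^2-\delta^2)b$ takes the set of functions with $rb,rb',rb''\in L_2(\R)$ and $b(0)=b'(0)=0$ bijectively onto the set of functions with $r\varphi\in L_2(\R)$. Moreover,
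\[
\|rb\|+\|rb'\|+\|rb''\|\leqslant C(\nu,\delta)\|r\varphi\|,\qquad
\int r^2b\varphi\di x\leqslant\frac{\|r\varphi\|^2}{4\nu(\nu+\delta)}.
\]
\end{lemma}

\begin{proof}
It suffices to consider $x>0$. The function $v=\e^{-\nu x}b$, extended by zero, belongs to $W_2^2(\R)$, and $\e^{-\nu x}\varphi=-v''-2\nu v'-\delta^2v$. The symbol of this expression is $P(\xi)=\xi^2-\delta^2-2i\nu\xi$. We have $|P|\geqslant c(1+\xi^2)$ and
\[
|P|^2-4\nu(\nu+\delta)\operatorname{Re}P=(\xi^2-\delta^2-2\nu\delta)^2\geqslant0,
\]
so both estimates follow from Plancherel's theorem. The characteristic roots $-\nu\pm\sqrt{\nu^2-\delta^2}$ have negative real parts. Hence the problem with zero initial data is solved by convolution with an exponentially decaying kernel, which proves surjectivity.
\end{proof}

We decompose functions as $u=b\chi+g$, where $b=b_u$ and $g(x,\cdot)\perp\chi$. Since $\R\times\omega_0\subset\Pi$, this decomposition preserves $\Wo(\Pi)$. Decomposing the test functions in the same way, we see that (\ref{eq}) is equivalent to the pair of relations
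\begin{gather}
-b''-\la b+\fa_x(u,\chi)=\langle F,\chi\rangle,\label{eqb}\\
\int\big(\langle g',h'\rangle+\fa_x(u,h)-\la\langle g,h\rangle\big)\di x=(F,h).\label{eqg}
\end{gather}
Here $h\in\Wo(\Pi)$ is any function with $b_h=0$ and with support bounded in $x$. Testing (\ref{eq}) with $\rho^2u$, where $\rho(x)$ is Lipschitz and compactly supported, gives the usual estimate
\begin{equation}\label{cacc}
\|\nabla(\rho u)\|\leqslant C\big(\|\rho u\|+\|\rho'u\|+\|\rho F\|\big).
\end{equation}

The next lemma is the core of the paper.

\begin{lemma}\label{cauchy}
Let $\nu$ be admissible, $s\in\R$ and $r:=\e^{-\nu|x-s|}$. For any $\xi\in\R^2$ and any $F$ with $rF\in L_2(\Pi)$ there is a unique solution of (\ref{eq}) such that $ru\in L_2(\Pi)$ and $Z_u(s)=\xi$. It satisfies
\begin{equation}\label{est}
\|ru\|_{W_2^1(\Pi)}+\|rb_u''\|+\sup_x r|Z_u|\leqslant C\big(|\xi|+\|rF\|\big).
\end{equation}
\end{lemma}

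\begin{proof}
We may take $s=0$. Let $X$ be the Hilbert space of functions with $ru\in\Wo(\Pi)$ and $rb_u''\in L_2(\R)$, with the norm given by $\|u\|_X^2=\|ru\|^2_{W_2^1}+\|rb_u''\|^2$. This norm dominates $\sup r|Z_u|$. Let $X_0$ be the subspace defined by $Z_u(0)=0$. By (\ref{cacc}) and (\ref{eqb}), any solution with $ru\in L_2(\Pi)$ lies in $X$.

For $\tilde u=\tilde b\chi+\tilde g\in X_0$ we set
\[
\tilde\varphi:=-\tilde b''+(E-\la)\tilde b,\qquad\tilde\zeta:=\frac2K\tilde\varphi-\tilde b,
\]
and we test the equation with $r^2(\tilde\zeta\chi+\tilde g)$. This leads to the bounded bilinear form
\begin{align*}
B(u,\tilde u):={}&\int\big(\langle g',(r^2\tilde g)'\rangle+r^2\fa_x(u,\tilde g)-\la r^2\langle g,\tilde g\rangle\big)\di x\\
&+\int r^2\tilde\zeta\,\big(-b''-\la b+\fa_x(u,\chi)\big)\di x
\end{align*}
on $X\times X_0$. By Lemma~\ref{freq} with $\delta^2+K/2$ in place of $\delta^2$, the function $r\tilde\zeta$ ranges over all of $L_2(\R)$, independently of $\tilde g$. Therefore $u\in X$ satisfies (\ref{eqb}), (\ref{eqg}) if and only if
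\[
B(u,\tilde u)=\big(F,r^2(\tilde\zeta\chi+\tilde g)\big)\quad\text{for all }\tilde u\in X_0.
\]
If $B$ is coercive on $X_0$, the lemma follows from the Lax--Milgram theorem applied to $u-(\xi_1+\xi_2x)\chi$.

To prove coercivity we introduce the form
\[
\fn_x[b\chi+g]:=\fa_x[b\chi+g]-(E-K)b^2-(E+G)\|g\|_\omega^2 .
\]
Condition (A) says that $\fn_x\geqslant0$ and $\fn_x[\chi]\leqslant K$. Let $\tilde u=u\in X_0$ and $\tau:=\varphi/K-b$. Then $\zeta=b+2\tau$, and the left-hand side of (\ref{eqb}) equals $K\tau+\fn_x(u,\chi)$. Using (\ref{adm}) and the identity $\int\langle g',(r^2g)'\rangle\di x=\|(rg)'\|^2-\nu^2\|rg\|^2$, we obtain
\[
B(u,u)=\|(rg)'\|^2+(G-\delta^2)\|rg\|^2+\int r^2\big(\fn_x(u,u+2\tau\chi)+K\tau(b+2\tau)\big)\di x.
\]
Put $w:=u+\tau\chi=g+K^{-1}\varphi\chi$. We have
\[
\fn_x(u,u+2\tau\chi)=\fn_x[w]-\tau^2\fn_x[\chi]\geqslant\fn_x[w]-K\tau^2,
\]
and $K\tau(b+\tau)=K^{-1}\varphi^2-b\varphi$. Hence Lemma~\ref{freq} yields
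\begin{align*}
B(u,u)\geqslant{}&\|(rg)'\|^2+(G-\delta^2)\|rg\|^2+\int r^2\fn_x[w]\di x\\
&+\Big(\frac1K-\frac1{4\nu(\nu+\delta)}\Big)\|r\varphi\|^2 .
\end{align*}
The coefficients are positive by (\ref{adm}). The last term controls $\|b\chi\|_X^2$, by Lemma~\ref{freq} and the bound $\|\nabla_y\chi\|_\omega^2\leqslant E+\|V\|_\infty$. Since $\fn_x[w]\geqslant\|\nabla_yw\|_\omega^2-C\|w\|_\omega^2$, the right-hand side controls $\|r\nabla_yg\|^2$ as well. Thus $B(u,u)\geqslant c\|u\|_X^2$.
\end{proof}

We denote by $R^sF$ the solution with $Z_u(s)=0$. Sending $s$ to infinity produces a retarded and an advanced solution.

\begin{lemma}\label{ret}
For an admissible $\nu$ there are linear operators $R_\pm$ such that $R_\pm F$ solves (\ref{eq}) and $\|\e^{\mp\nu x}R_\pm F\|_{W_2^1(\Pi)}\leqslant C\|\e^{\mp\nu x}F\|$ whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
We have $\e^{-\nu|x-s|}\leqslant\e^{-\nu(x-s)}$, with equality for $x>s$. Thus (\ref{est}) gives
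\[
\|\e^{-\nu x}R^sF\|_{W_2^1(\Pi\cap\{x>s\})}\leqslant C\|\e^{-\nu x}F\|.
\]
By separability and a diagonal argument, there is a sequence $s\to-\infty$ along which $R^sF$ converges weakly in $W_2^1(\Pi\cap\{|x|<n\})$ for all $F$ and $n$. The limit is $R_+F$. The construction of $R_-$ is symmetric.
\end{proof}

Both lemmas persist, with the same $\nu$, if $\la$ is replaced by a complex number $z$ from a small disc around $\la$, and the radius of the disc does not depend on $s$. Indeed, it suffices to replace each operator $R=R^s,R_\pm$ by $R(1-(z-\la)R)^{-1}$, and a solution $u$ of the homogeneous equation by $(1-(z-\la)R^s)^{-1}u$. These Neumann series are holomorphic in $z$ in the weighted norms and real for real $z$. For complex functions the products $\langle\cdot,\cdot\rangle$, $(\cdot,\cdot)$ and $[\cdot,\cdot]$ are understood as bilinear.

It remains to verify (A) in our examples.

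\begin{proof}[Proof of Proposition~\ref{ex}]
(a) Let $\chi=\sqrt{2/\pi}\,\sin y$ on $(0,\pi)$. We claim that
\begin{equation}\label{ND}
\int_0^\pi\Big(|\partial_yf|^2-\frac43f^2\Big)\di y+\frac83b^2\geqslant0,\qquad b:=\int_0^\pi f\chi\di y,
\end{equation}
for $f\in W_2^1(0,\pi)$ with $f(\pi)=0$. Let $f_j$ and $\chi_j$ be the coefficients of $f$ and $\chi$ in the basis $\sqrt{2/\pi}\cos(j-\frac12)y$, $j\geqslant1$. The first integral in (\ref{ND}) equals $\sum d_jf_j^2$, where $d_1=-\frac{13}{12}$, $d_2=\frac{11}{12}$ and $d_j\geqslant\frac{59}{12}$ for $j\geqslant3$. Moreover,
\[
\chi_1^2=\frac{64}{9\pi^2}>0.72,\quad\chi_2^2=\frac{64}{25\pi^2}<0.26,\quad
\sum_{j\geqslant3}\chi_j^2=1-\chi_1^2-\chi_2^2<0.021,
\]
so that $\frac38+\sum_{j\geqslant2}\chi_j^2/d_j<0.663$. Applying the Schwarz inequality to $\chi_1f_1=b-\sum_{j\geqslant2}\chi_jf_j$, we get
\[
0.72f_1^2\leqslant0.663\Big(\frac83b^2+\sum_{j\geqslant2}d_jf_j^2\Big).
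\]
This proves (\ref{ND}), because $0.72/0.663>13/12$. For $d=\pi$ and even functions, (\ref{ND}) is the second inequality in (\ref{A}) with $\chi=\pi^{-1/2}\sin|y|$. For $d\leqslant\sqrt3\pi/4$ we extend $\chi$ by zero and add the inequality
\[
\int_{-d}^0|\partial_yf|^2\di y\geqslant\frac{\pi^2}{4d^2}\int_{-d}^0f^2\di y\geqslant\frac43\int_{-d}^0f^2\di y,
\]
valid if $f(-d)=0$.

(b) Put $\alpha:=E-\mu_1(\omega)\geqslant0$, $\beta:=\mu_2(\omega)-E>2\alpha$ and $G:=(\beta-\alpha)/2$. Let $g\in\Wo(\omega)$ be a unit vector orthogonal to $\chi$. In the basis $\chi,g$ the form $\fa_x-E$ has a matrix $\left(\begin{smallmatrix}0&\sigma\\\sigma&\varrho\end{smallmatrix}\right)$. By the minimax principle its eigenvalues $-\alpha_1$, $\beta_1$ satisfy $0\leqslant\alpha_1\leqslant\alpha$ and $\beta_1\geqslant\beta$. As $\varrho=\beta_1-\alpha_1>G$ and $\sigma^2=\alpha_1\beta_1$, we find
\[
\frac{\sigma^2}{\varrho-G}=\frac{\alpha_1}{1-(\alpha_1+G)/\beta_1}\leqslant\frac{2\alpha\beta}{\beta-\alpha}<8G.
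\]
The last inequality is equivalent to $(2\beta-\alpha)(\beta-2\alpha)>0$. If $K$ lies strictly between the last two numbers, the matrix $\left(\begin{smallmatrix}K&\sigma\\\sigma&\varrho-G\end{smallmatrix}\right)$ is non-negative, which is (\ref{A}).
\end{proof}

\section{Reduction to an ordinary differential equation}

By Lemma~\ref{cauchy}, for each admissible $\nu$ the solutions of the homogeneous equation with $\e^{-\nu|x|}u\in L_2(\Pi)$ form a two-dimensional space. These spaces increase with $\nu$, so all of them coincide with $\Sol_\la$. To obtain a Sturm--Liouville equation we have to show that the Wronskian does not degenerate on this space.

Let $u$ solve the homogeneous equation and let $w$ solve (\ref{eq}). Testing the two equations with $\eta(x)w$ and $\eta(x)u$, respectively, and subtracting, we see that $[u,w]$ is locally absolutely continuous and
\begin{equation}\label{green}
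[u,w]'=-\langle F,u\rangle .
\end{equation}

\begin{lemma}\label{dual}
Let $u\in\Sol_\la$, and let $F\in L_2(\Pi)$ have support bounded in $x$. Then $[u,R_+F]=0$ to the left of this support, $R_+F-R_-F\in\Sol_\la$, and
\begin{equation}\label{prop}
[u,R_+F-R_-F]=-(F,u).
\end{equation}
\end{lemma}

\begin{proof}
To the left of the support the function $[u,R_+F]$ is constant. It is also integrable there, since $\e^{\nu x}u$ and $\e^{-\nu x}R_+F$ belong to $W_2^1$ near $-\infty$. Hence it vanishes. In the same way $[u,R_-F]=0$ to the right of the support, where $[u,R_+F]=-(F,u)$ by (\ref{green}). The inclusion follows from Lemma~\ref{ret}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Bijectivity and the upper bound are contained in Lemma~\ref{cauchy}. By (\ref{cacc}) and (\ref{eqb}) we have $|Z_u(s+\frac12)|\leqslant C\|u\|_{L_2(\Pi_s)}$, and (\ref{est}) gives $|Z_u(s)|\leqslant C|Z_u(s+\frac12)|$.

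(ii) The Wronskian is constant on $\Sol_\la$ by (\ref{green}). Let $u_1,u_2\in\Sol_\la$ have the data $(1,0)$ and $(0,1)$ at $s$, and put $p(s):=|[u_1,u_2]|$. Then (\ref{Wr}) holds by bilinearity, and averaging over $(s,s+1)$ gives $p(s)\leqslant C$. For the lower bound let $F$ be equal to $u_1$ in $\Pi_s$ and to zero elsewhere, and let $v:=R_+F-R_-F$. Lemma~\ref{ret} and (\ref{equiv}) show that $|Z_v(s)|\leqslant C\|F\|$. By (\ref{prop}),
\[
\|F\|^2=\big|[u_1,v]\big|=p(s)|b_v'(s)|\leqslant Cp(s)\|F\|.
\]
Since $\|F\|\geqslant c$, we get $p(s)\geqslant c$.

The function $b_ub_v'-b_u'b_v$ is continuous and has no zeros if $u,v$ is a basis of $\Sol_\la$. We can therefore choose the basis so that this function equals $1/p$. Direct differentiation shows that $b_u$ and $b_v$ satisfy (\ref{SL}) with
\[
q:=p^2(b_u''b_v'-b_u'b_v'').
\]
These expressions for $p$ and $q$ are invariant under unimodular changes of the basis. Taking a basis with bounded data at $s$, we obtain the bounds on $p'$ and $q$ from (\ref{est}).

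(iii) Analyticity was noted after Lemma~\ref{ret}. In the second claim we may assume $L\geqslant4$. Let $\nu_1<\nu_2$ be admissible, and let $u,\tilde u$ be the solutions in the two waveguides with the same data $\xi$ at $s$. Take a smooth cut-off $\eta(x)$ equal to one for $|x-s|\leqslant L-2$ and to zero for $|x-s|\geqslant L-1$. Then $\eta u-\tilde u$ solves (\ref{eq}) in the second waveguide, with zero data and $F=-2\eta'u'-\eta''u$. Estimate (\ref{est}) for $u$ and $\nu_1$ gives
\[
\|\e^{-\nu_2|x-s|}F\|\leqslant C\e^{-(\nu_2-\nu_1)L}|\xi|,
\]
and it remains to apply (\ref{est}) with $\nu_2$ to $\eta u-\tilde u$.

(iv) The Wronskian of two eigenfunctions is constant and integrable, hence zero. By (\ref{Wr}) and (i) the eigenfunctions are linearly dependent.
\end{proof}

\section{Proofs of Theorems~\ref{finite}--\ref{three}}

\begin{proof}[Proof of Theorem~\ref{finite}]
For almost every $x\notin I$ we have $\fa_x(u,\chi)=Eb_u$. Thus (\ref{eqb}) becomes
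\begin{equation}\label{free}
-b''+(E-\la)b=\langle F,\chi\rangle,\qquad x\notin I,
\end{equation}
and (\ref{A}) implies
\begin{equation}\label{lower}
\|\nabla u\|^2+\big((V-E)u,u\big)\geqslant\|b_u'\|^2-K\|b_u\|^2_{L_2(I)},\qquad u\in\Wo(\Pi).
\end{equation}
Consequently, $H\geqslant E-K$, and the spectrum below $E$ consists of finitely many eigenvalues. They are simple because $\Lambda>E$. Weyl sequences of the form $b(x)\chi(y)$ show that $[E,\infty)$ lies in the spectrum. The amplitude of an eigenfunction with $\la\in[E,\Lambda)$ would vanish for $x>t_N$ by (\ref{free}), contrary to Theorem~\ref{main}(i).

We turn to the zeros. For $\la<E$ put $\kappa=\kappa(\la):=\sqrt{E-\la}$, and let $u_\la=b_\la\chi+g_\la\in\Sol_\la$ be determined by $b_\la=\e^{\kappa x}$ for $x\leqslant s_1$. Then
\[
b_\la=\alpha(\la)\e^{\kappa x}+\beta(\la)\e^{-\kappa x},\qquad x\geqslant t_N,
\]
where $\alpha$ and $\beta$ are continuous and do not vanish together. Let $\eta(x)$ be smooth, zero for $x\leqslant t_N$ and one for $x\geqslant t_N+1$. We use (\ref{eqg}) with $h=\rho^2g_\la$, where $\rho=\eta\,\e^{\nu(L-|x-L|)}$ and $\nu$ is admissible. This gives
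\[
(E+G-\la)\|\rho g_\la\|^2\leqslant\|\rho'g_\la\|^2\leqslant\nu^2\|\rho g_\la\|^2+\mathrm{const},
\]
with a constant independent of $L>t_N+1$. Letting $L\to\infty$, and arguing in the same way at $-\infty$, we get $\e^{\nu|x|}g_\la\in L_2(\Pi)$. Hence $\la$ is an eigenvalue if and only if $\alpha(\la)=0$.

The function $w_\la:=u_\la-\alpha(\la)\eta\,\e^{\kappa x}\chi$ belongs to the domain of $H$, and
\[
(H-\la)w_\la=\alpha(\la)(\eta''+2\kappa\eta')\e^{\kappa x}\chi .
\]
If $\mu<E$ is an eigenvalue, multiplication by $u_\mu$ yields
\[
(\mu-\la)(w_\la,u_\mu)=\alpha(\la)\beta(\mu)\int(\eta''+2\kappa\eta')\e^{(\kappa-\kappa(\mu))x}\di x.
\]
As $\la\to\mu$, the integral tends to $2\kappa(\mu)$. Also $(w_\la,u_\mu)\to\|u_\mu\|^2$, because the amplitudes converge in $L_2(\R)$ and $\e^{-\nu|x|}(g_\la-g_\mu)\to0$ in $L_2(\Pi)$. Thus $\alpha(\la)\beta(\mu)$ has the sign of $\mu-\la$ for $\la$ near $\mu$.

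The zeros of $b_\la$ are simple by Theorem~\ref{main}(i), so their number $n(\la)$ is finite. Given $\la_0<E$, choose $x_0>t_N$ to the right of all the zeros of $b_{\la_0}$. For $\la$ near $\la_0$ the number of zeros in $(-\infty,x_0]$ does not change. In $(x_0,\infty)$ there is one zero if $\alpha(\la)b_\la(x_0)<0$, and none otherwise. Hence $n(\la)$ is locally constant away from the eigenvalues, while at an eigenvalue $n(\mu-0)=n(\mu)$ and $n(\mu+0)=n(\mu)+1$.

Finally, let $\la<\min\{E,-\|V\|_\infty\}$ and take a non-zero $f\geqslant0$ from $C_0^\infty(t_N,\infty)$. The resolvent preserves positivity, so
\[
(H-\la)^{-1}(f\chi)+\chi\int_{-\infty}^x\frac{\sinh\kappa(x-t)}{\kappa}f(t)\di t
\]
is a non-negative, non-zero element of $\Sol_\la$. It is square integrable near $-\infty$, hence proportional to $u_\la$. A non-negative amplitude has no simple zeros, so $n(\la)=0$. It follows that $n(\la_j)=j-1$.

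To prove (\ref{gap}), let $\la=\la_n$, $\eps:=\la_{n+1}-\la_n$ and $\kappa_1:=\kappa(\la_{n+1})$. Then $\eps=\kappa^2-\kappa_1^2$ and $\kappa^2\leqslant K$. If $\eps\geqslant\kappa^2/2$, the estimate holds with a small $c$, so we assume $\kappa_1^2\geqslant\kappa^2/2$. We fix $\delta^2\in(K/8,G)$. The number $\nu=\sqrt{\kappa^2+\delta^2}$ is admissible, and the constant in (\ref{est}) is uniform in $\la\in[E-K,E]$.

Let $\psi_n,\psi_{n+1}$ be the normalized eigenfunctions. Choose a unit vector $w$ in their span with $b_w(s_1)=0$. Then $\|(H-\la)w\|\leqslant\eps$. The amplitude of $\psi_{n+1}$ is a multiple of $\e^{\kappa_1x}$ for $x<s_1$ and has norm at most one, so its modulus at $s_1$ is at most $\sqrt{2\kappa_1}$. Therefore
\[
|b_w'(s_1)|\leqslant(\kappa-\kappa_1)\sqrt{2\kappa_1}\leqslant\eps\kappa^{-1/2}.
\]
Put $Y(x):=|Z_w(x)|+\eps\kappa^{-1/2}$. Lemma~\ref{cauchy} with $s=s_j$, and variation of constants in (\ref{free}), give respectively
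\[
Y(t_j)+\|b_w\|_{L_2(I_j)}\leqslant C\e^{\nu|I_j|}Y(s_j),\qquad
Y(s_{j+1})\leqslant C\kappa^{-1}\e^{\kappa l_j}Y(t_j).
\]
Iterating, we obtain
\[
\|b_w\|_{L_2(I)}\leqslant C^N\kappa^{1/2-N}\eps\,\exp\Big(\kappa\sum_jl_j+\nu\sum_j|I_j|\Big).
\]
On the other hand, (\ref{lower}) for $u=w$ shows that $K\|b_w\|_{L_2(I)}^2\geqslant\kappa_1^2\geqslant\kappa^2/2$. The last two inequalities imply (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
The statements are local. We work in a small complex disc $U$ centred at a point of $(-\infty,\Lambda)$, as described after Lemma~\ref{ret}, and we shrink it when necessary. For $z\in U$ let $\Sol_z$ be the space of complex solutions with $\e^{-\nu|x|}u\in L_2(\Pi)$. The estimate (\ref{equiv}) and Lemma~\ref{dual} hold for $\Sol_z$ with the same proofs. We fix a holomorphic basis $u_1(z),u_2(z)$ which is real for real $z$ and satisfies $[u_1,u_2]=1$.

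Let $\operatorname{Im}z>0$, and let $F$ be real with support bounded in $x$. The function $(H-z)^{-1}F-R_\mp F$ lies in $\Sol_z$ and is square integrable near $\pm\infty$. By (\ref{prop}) the functions $R_+F-R_-F$ span $\Sol_z$. Two solutions which are square integrable near the same end have zero Wronskian. Hence $\Sol_z$ has a basis $u_+,u_-$ with $u_\pm$ square integrable near $\pm\infty$, and $(H-z)^{-1}F-R_+F$ is a multiple of $u_-$. Its Wronskian with $u_+$, computed to the left of the support of $F$, equals $(F,u_+)$. Let $v_\pm\in\mathbb C^2$ be the coordinate columns of $u_\pm$, normalized to unit length, and let $f(z)$ be the column with the entries $(F,u_j(z))$. Then
\begin{equation}\label{res}
\big((H-z)^{-1}F,F\big)=(R_+F,F)+f^TMf,\qquad M:=\frac{v_+v_-^T}{\det(v_+,v_-)}.
\end{equation}

Call a function \emph{regular} if it is holomorphic in $U$ and real on $U\cap\R$. The functions $(R_+F,F)$ and $f$ are regular, and the skew part of $M$ is a non-zero real constant. Multiplying a Borel transform by a regular function has locally the same effect, up to a regular term, as multiplying the measure. We apply (\ref{res}) to the linear combinations of two functions $F$ whose columns $f$ are independent in $U$. This shows that $M(z)$ differs by a regular matrix from $\int(\la-z)^{-1}\di\mu(\la)$, where $\mu$ is a finite, real, non-negative $2\times2$ matrix measure. By (\ref{res}) the spectral measure of any $F$ equals $f^T\mathrm d\mu\,f$ on $U\cap\R$. Thus the part of $H$ in this interval is unitarily equivalent to multiplication by $\la$ in $L_2(U\cap\R,\mu)$, and its multiplicity is at most two.

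Now let $z=\la+i\eps$. We claim that a real solution at $\la$ is subordinate at $\pm\infty$ if and only if the line $\mathbb Cv_\pm$ tends, as $\eps\to+0$, to the line spanned by its coordinates. We adapt the argument of \cite{JL}. Consider the end $+\infty$. After a rotation of the basis we may suppose that the solution is $e_1$, where $e_j:=u_j(\la)$. For each $x$ put
\[
w_x:=[e_1,u_+](x)\,e_2-[e_2,u_+](x)\,e_1\in\Sol_\la,
\]
so that $[v,w_x]=[v,u_+](x)$ for all $v\in\Sol_\la$. Let $\tilde w_x\in\Sol_\la$ have the same data at $x$ as $u_+$. By Lemma~\ref{cauchy}, $\|u_+-\tilde w_x\|_{W_2^1(\Pi_x)}\leqslant C\eps|Z_{u_+}(x)|$. Averaging over $(x,x+1)$ and using (\ref{green}), we get
\[
\big|[v,w_x-\tilde w_x]\big|\leqslant C\eps|Z_v(x)|\,|Z_{u_+}(x)|.
\]
By (\ref{Wr}) it follows that $|Z_{w_x}(x)-Z_{u_+}(x)|\leqslant C\eps|Z_{u_+}(x)|$. In particular, $w_0=\alpha e_1+\beta e_2$ with $(\alpha,\beta)^T=v_++O(\eps)$. Since $[e_j,u_+]'=-i\eps\langle e_j,u_+\rangle$, for $0<x<L$ we have
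\[
|Z_{w_0}(x)|\leqslant C|Z_{u_+}(x)|+\eps\big(\|e_1\|_L|Z_{e_2}(x)|+\|e_2\|_L|Z_{e_1}(x)|\big)\|u_+\|_L .
\]
By (\ref{equiv}) and (\ref{Wr}) the product $\|e_1\|_L\|e_2\|_L$ increases continuously to infinity. We choose $L$ so that it equals $1/\eps$. Then (\ref{equiv}) gives $\|w_0\|_L\leqslant C\|u_+\|_L$. On the other hand, (\ref{green}) and the same averaging give
\[
2\eps\|u_+\|_L^2\leqslant\big|[\overline{u_+},u_+](0)\big|\leqslant2|\alpha\beta|+C\eps .
\]
With $\varrho:=\|e_1\|_L/\|e_2\|_L$ these estimates imply
\[
|\alpha|^2\varrho+|\beta|^2\varrho^{-1}\leqslant C\big(|\alpha\beta|+\eps\big).
\]
Hence $\varrho\to0$ if and only if $\beta\to0$, which is the claim.

For Lebesgue almost every $\la$ the matrix $M(\la+i0)$ exists. It has rank one, so both lines $\mathbb Cv_\pm$ converge, and it is real exactly when both limit lines are real. The density of $\mu$ is $\pi^{-1}\operatorname{Im}M(\la+i0)$, which proves the statement on the absolutely continuous part.

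For the singular part we use Poltoratskii's theorem \cite{Po}: if $\sigma$ is a finite positive measure and $h\in L_1(\sigma)$, the ratio of the Borel transforms of $h\sigma$ and $\sigma$ at $\la+i\eps$ tends to $h(\la)$ for $\sigma_{\rm sing}$-almost every $\la$. We take $\sigma=\operatorname{tr}\mu$. For $\sigma_{\rm sing}$-almost every $\la$ we have $|\operatorname{tr}M|\to\infty$, and hence $M/\operatorname{tr}M\to\mathrm d\mu/\mathrm d\sigma$. As $\det M=0$, this density equals $vv^T$ with a real unit vector $v$. So the singular part is simple, and both lines $\mathbb Cv_\pm$ tend to $\mathbb Cv$. The solution with the coordinates $v$ is therefore subordinate at both ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{per}]
The shift by $L$ maps $\Sol_\la$ to itself with the matrix $T_\la(L,0)$. It preserves the non-degenerate form $[\cdot,\cdot]$, so its determinant is one. The Bloch solutions with the multiplier $\e^{i\theta}$ are exactly its complex eigenvectors with the eigenvalue $\e^{i\theta}$. This proves the first statement. In particular, $\la$ determines $\theta\in[0,\pi]$, so a band function with values below $\Lambda$ is injective. Being continuous, it is strictly monotone. For $0<\theta<\pi$ the eigenvalue $\e^{i\theta}$ is simple, so two bands can meet only at $\theta=0$ or $\theta=\pi$.
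\end{proof}

\begin{proof}[Proof of Theorem~\ref{bend}]
Let $\Phi$ map $\Pi^+$ conformally onto $\Sigma$, taking the sides $y=0$ and $y=\pi$ onto the sides $t=-\pi/2$ and $t=\pi/2$. By Kellogg's theorem its complex derivative $\Phi'$ is continuous up to the sides. Put $Y:=\operatorname{Im}\Phi^{-1}$ and $A:=\frac32\ln3$. On functions of $t$ the Laplacian acts as $\partial_t^2-k(1-kt)^{-1}\partial_t$, and $-k(1-kt)^{-1}$ lies between $-(\pi-t)^{-1}$ and $(\pi+t)^{-1}$. Therefore
\[
Y_+(t):=\frac{\pi}{\ln3}\ln\frac{2(\pi+t)}{\pi}
\]
is superharmonic and $Y_-(t):=\pi-Y_+(-t)$ is subharmonic. Both have the boundary values of $Y$, so the maximum principle for bounded functions gives $Y_-\leqslant Y\leqslant Y_+$. As $\partial_tY_\pm\geqslant1/A$, we obtain
\[
\pi/2-|t|\leqslant A\min\{Y,\pi-Y\}.
\]
This shows that $|\Phi'|\leqslant A$ on the sides and, by Koebe's theorem, that $\Phi'$ is bounded. Hence $|\Phi'|^2\leqslant A^2<11/4$ everywhere.

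If $\psi$ is an eigenfunction with the eigenvalue $\la\leqslant1$, then $\psi\circ\Phi\in\Wo(\Pi^+)$ lies in the kernel of $-\Delta+V$, where $V:=-\la|\Phi'|^2$. This operator satisfies (A) with $\chi=\sqrt{2/\pi}\sin y$, $E=1$, $K=11/4$ and $G=1/4$. Here $\Lambda>0$, so the kernel is one-dimensional by Theorem~\ref{main}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
We force an eigenvalue which is even in $x$ to cross one which is odd. For a small $\eps>0$ define $d$ by $\pi^2/d^2=1+3\eps^4$, and put $\la:=1-\eps^4$. The windows have the centres $x_j=j\eps^{-2}\ln2$ and the half-lengths $\eps a_j$, $j=-1,0,1$, where $a_{-1}=a_1$. The essential spectrum is $[1,\infty)$.

Any $u\in\Wo(\Pi)$ is the sum of a function vanishing on the line $y=0$ and of the solution of $(\Delta+\la)v=0$ in $\Pi^\pm$ which has the same trace $\phi$ on this line. The two parts are orthogonal with respect to the form $\|\nabla u\|^2-\la\|u\|^2$, which is positive on the first. Hence the number of eigenvalues below $\la$ of a given parity in $x$ is the negative index, on traces of this parity, of the form
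\[
Q[\phi]=\int m(\xi)|\hat\phi(\xi)|^2\di\xi,\qquad
m=w(\coth\pi w+\coth dw),\quad w^2=\xi^2-\la.
\]
Separating the first pole of each term, we get
\[
m(\xi)=2|\xi|-\frac{2/\pi}{\xi^2+\eps^4}-\frac{2\pi^2/d^3}{\xi^2+4\eps^4}+O(1),
\]
uniformly in $\xi\in\R$ and small $\eps$.

Let $\mathcal W$ be the completion of $C_0^\infty(-1,1)$ in the norm given by $\|\phi\|_{\mathcal W}^2=2\int|\xi||\hat\phi|^2\di\xi$. This norm is scale invariant and dominates the $L_2$-norm. Put $\ell(\phi):=\int\phi\di x$. The traces are the functions $\phi=\sum_j\phi_j\big((x-x_j)/(\eps a_j)\big)$ with $\phi_j\in\mathcal W$. The multiplier $|\xi|$ has the kernel $-1/(\pi x^2)$ off the diagonal, so its cross terms are $O(\eps^6)$. The bounded remainder contributes $O(\eps)$. The multiplier $2/(\xi^2+\kappa^2)$ has the kernel $\e^{-\kappa|x|}/\kappa$. Consequently,
\[
Q[\phi]=\sum_j\|\phi_j\|_{\mathcal W}^2-\frac1\pi\sum_{i,j}g_{|i-j|}a_ia_j\ell(\phi_i)\ell(\phi_j)+O(\eps)\sum_j\|\phi_j\|_{\mathcal W}^2,
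\]
locally uniformly in $a_j>0$. Here $g_n=2^{-n}+\frac12\,4^{-n}$, that is, $g_0=\frac32$, $g_1=\frac58$, $g_2=\frac9{32}$.

We split each $\phi_j$ along $\ker\ell$ and its orthogonal complement. On the kernels the limit form is the squared norm. On the complements it equals $\sum\tau_jy_j^2-\sum g_{|i-j|}y_iy_j$, where $y_j:=a_j\ell(\phi_j)/\sqrt\pi$, and where $\tau_j:=\pi/(a_j\|\ell\|)^2$ may be any positive numbers. Its odd and even parts are
\[
2\Big(\tau_1-\frac{39}{32}\Big)y_1^2,\qquad
\Big(\tau_0-\frac32\Big)y_0^2-\frac52y_0y_1+2\Big(\tau_1-\frac{57}{32}\Big)y_1^2 .
\]
The even part is negative definite if $\tau_0<\frac32$ and $(\frac32-\tau_0)(\frac{57}{32}-\tau_1)>\frac{25}{32}$.

Let $(\tau_0,\tau_1)$ move along the segment from $(\frac1{100},\frac54)$ to $(\frac1{100},1)$, and then along the segment from there to $(2,1)$. The even part is negative definite on the first segment, and the odd part is negative on the second. At the initial point the odd part is positive. At the final point the even part is non-degenerate with index one. By compactness, $Q$ has the same indices in all these cases once $\eps$ is small enough.

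Let $\la_2^{\rm ev}$ be the second minimax value of $H$ on functions even in $x$, and let $\la_1^{\rm odd}$ be the first one on odd functions. Both are continuous along the path, as one sees from an odd piecewise linear change of the variable $x$. At the initial point $\la_2^{\rm ev}<\la\leqslant\la_1^{\rm odd}$, and at the final point $\la_1^{\rm odd}<\la\leqslant\la_2^{\rm ev}$. So they coincide somewhere on the path. The smaller of the two is below $\la<1$ everywhere on the path, hence their common value is a discrete eigenvalue with both an even and an odd eigenfunction. As $\eps$ ranges over a small interval $(0,\eps_0)$, the width $d$ ranges over an interval $(d_0,\pi)$.
\end{proof}

\end{document}
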